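\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bp}{\mathbf p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Lat}{\mathcal R}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\re}{\mathrm e}
\newcommand{\ri}{\mathrm i}
\newcommand{\per}{\mathrm{per}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hd}{H^1_{\mathrm{div}}}
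\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}

\title[Sharp uniform stability in the magnetic rHF model]{Sharp uniform stability in the reduced Hartree-Fock model with self-generated magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gontier and Lahbabi found the value $\alpha_c(z,N)$ of the fine structure constant at which a given system, with $N$ electrons and largest nuclear charge $z$, collapses in the reduced Hartree-Fock model with self-generated magnetic field. We prove that, for all $\alpha<\alpha_c(z,N)$, the energy has a lower bound proportional to the total nuclear charge. The bound is uniform in the system, $z$ and $N$ only limit the charges locally, and $N=\infty$ is allowed. We show that $\alpha_c(z,\infty)$ is reached with finitely many electrons, that $\alpha_c(z,N)^{-2}$ is of order $z\min(1,z,N)$, and that $\alpha_c(z,\infty)<\alpha_c(z,z)$ when $z<1$. For crystals, we allow any magnetic flux, and we prove that the thermodynamic limit exists and is finite for all $\alpha<\alpha_c(z,\infty)$. Above this value, large supercells collapse.
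\end{abstract}

\maketitle

\section{Introduction}

In the reduced Hartree-Fock (rHF) model, electrons repel each other only through the Coulomb energy of their density. The model applies to molecules~\cite{Sol} and to crystals, whose energy per cell can be derived by a thermodynamic limit~\cite{CLL,CDL}. This article concerns the stability of large systems when the electrons are coupled to the magnetic field that they generate.

Such a field can make an atom collapse, as was discovered by Fr\"ohlich, Lieb, Loss and Yau~\cite{FLL,LL,LY}. The reason is that $\sigma\cdot(-\ri\nabla+\bA)$ may have a non-trivial kernel. For one electron, the critical coupling is given by a variational problem over these \emph{zero-modes}~\cite{FLL}. For many-body Schr\"odinger systems, Lieb, Loss and Solovej~\cite{LLS} proved a lower bound that is linear in the number of particles, under the sufficient conditions $z\alpha^2\le0.041$ and $\alpha\le0.06$. Here $\alpha$ is the fine structure constant and $z$ the largest nuclear charge.

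The exact threshold $\alpha_c(z,N)$ of the rHF model with $N$ electrons was found by Gontier and Lahbabi~\cite[Theorems 1 and 6]{GL}. The energy of a molecule, or of a periodic cell, is bounded from below if $\alpha<\alpha_c(z,N)$ and is not if $\alpha>\alpha_c(z,N)$. Their proof is a compactness argument in which $N$ and the nuclei are fixed, so it gives no bound as the system grows. They left three problems open: to treat periodic fields with non-zero flux, to prove the thermodynamic limit, and to decide whether electrons in excess of $z$ can lower $\alpha_c$. If they can, a stable crystal may collapse once its periodicity is relaxed.

Our main result makes their theorem uniform, with no loss in the range of $\alpha$. Suppose that each ball of some fixed radius contains nuclear charge at most $z$ and at most $N$ electrons, where $N$ may be infinite. For $\alpha<\alpha_c(z,N)$, we bound the energy from below by a constant times the total nuclear charge. We also prove that $\alpha_c(z,N)$ stops depending on $N$ beyond a finite number $N_c(z)$, and we find its order of magnitude for all $z$ and $N$.

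We then solve the three problems. The threshold of a periodic cell does not change if a flux is allowed. The threshold of the infinite crystal is $\alpha_c(z,\infty)$, and below it supercells and finite clusters have the same thermodynamic limit. Excess electrons do lower $\alpha_c$ for every $z<1$. We do not know whether they do so for some $z\ge1$. For finitely many point nuclei, the case $\alpha=\alpha_c$ also remains open, and we only obtain a necessary condition for stability there.

The results are stated in Section~\ref{sec:results}. Uniform stability is proved in Section~\ref{sec:stab}, and crystals are treated in Section~\ref{sec:per}. Section~\ref{sec:beta} deals with the critical constant, and Section~\ref{sec:crit} with the case $\alpha=\alpha_c$.

\section{Notation and main results}\label{sec:results}

\subsection{The model for finite systems}

We write $\bp=-\ri\nabla$ and $\cD_\bA=\sigma\cdot(\bp+\bA)$, where $\sigma$ is the vector of Pauli matrices. We set $\bB=\curl\bA$ and
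\[
\kappa:=(8\pi\alpha^2)^{-1},\qquad\alpha>0.
\]
Open balls are denoted by $\cB(x,r)$, and $\cB_r:=\cB(0,r)$.

Let $\cP$ be the set of operators $0\le\gamma\le1$ on $L^2(\R^3,\C^2)$. Write $\gamma=KK^*$, and let $(u_k)$ be the image under $K$ of an orthonormal basis. We call $(\gamma,\bA)\in\cP\times H^1_\loc(\R^3,\R^3)$ a \emph{state} if $\sum_k\|u_k\|^2_{H^1(\cB_R)}<\infty$ for all $R$. Its density and kinetic energy density are
\[
\rho=\sum_k|u_k|^2\in L^3_\loc,\qquad\tau=\sum_k|\cD_\bA u_k|^2\in L^1_\loc .
\]
They do not depend on the choices made, and are additive in $\gamma$. They are unchanged by the gauge transformations $(\gamma,\bA)\mapsto(\re^{\ri f}\gamma\re^{-\ri f},\bA-\nabla f)$ with $f\in H^2_\loc$, and by the time reversal $(\gamma,\bA)\mapsto(\sigma_y\overline\gamma\sigma_y,-\bA)$.

A state is \emph{finite} if $\Tr\gamma$ and $T:=\int\tau$ are finite and
\[
\bA\in\Hd:=\{\bA\in L^6(\R^3,\R^3),\ \bB\in L^2,\ \dive\bA=0\}.
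\]
We may also use compactly supported $\bA\in H^1$, since these are gauge equivalent to elements of $\Hd$. The nuclei are described by a finite positive measure $\mu$. The energy of a finite state is
\[
\cE_\alpha(\gamma,\bA):=\frac12T-D(\rho,\mu)+\frac12D(\rho,\rho)+\kappa\int_{\R^3}\bB^2,
\qquad D(f,g):=\iint\frac{f(x)g(y)}{|x-y|}\rd x\rd y .
\]
For $N\in(0,\infty]$, we let $I(\alpha,N)$ be its infimum over finite states with $\Tr\gamma\le N$. When $N<\infty$, the constraint $\Tr\gamma=N$ gives the same value, as spare electrons can be sent to infinity. The setting of~\cite{GL} is $\mu=\sum_{j=1}^Mz_j\delta_{R_j}$ and $N<\infty$.

\subsection{Main results for finite systems}

A \emph{zero-mode} is a pair $(\gamma,\bA)\in\cP\times\Hd$ with $\Ran\gamma\subset\Ker\cD_\bA$. Its trace may be infinite. We set
\[
\cC(\gamma):=\int_{\R^3}\frac{\rho(x)}{|x|}\rd x,\qquad\cF_z(\gamma):=\frac12D(\rho,\rho)-z\,\cC(\gamma),
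\]
and we denote by $\Lambda$ the supremum of $\cC(\gamma)$ over zero-modes with $\|\bB\|_2=1$. We will see that $0<\Lambda<\infty$. As in~\cite{GL}, but now for $N\in(0,\infty]$, we define
\begin{equation}\label{eq:beta}
\boxed{\beta(z,N):=\inf\big\{\cF_z(\gamma),\ (\gamma,\bA)\text{ a zero-mode},\ \|\bB\|_2=1,\ \Tr\gamma\le N\big\}.}
\end{equation}
This number is negative, and we put
\[
\alpha_c(z,N):=(-8\pi\beta(z,N))^{-1/2},\qquad\alpha_c(z):=\alpha_c(z,\infty).
\]
Thus $\alpha<\alpha_c(z,N)$ means $\kappa+\beta(z,N)>0$. For $r>0$, let
\[
U_r(\mu):=\frac12\iint_{|x-y|\ge r}\frac{\rd\mu(x)\rd\mu(y)}{|x-y|}.
\]

\begin{theorem}[Uniform stability]\label{th:stab}
Let $z,r>0$, $N\in(0,\infty]$ and $\alpha<\alpha_c(z,N)$. There are $c,C>0$, depending only on $z,r,N,\alpha$, such that
\[
\cE_\alpha(\gamma,\bA)+U_r(\mu)\ge c\Big(T+\int_{\R^3}\bB^2\Big)-C\mu(\R^3)
\]
for every finite positive measure $\mu$ and every finite state that satisfy
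\begin{equation}\label{eq:hyp}
\forall x\in\R^3,\qquad\mu(\cB(x,r))\le z\quad\text{and}\quad\int_{\cB(x,r)}\rho\le N.
\end{equation}
\end{theorem}

Take for instance $M$ point nuclei of charges at most $z$, at mutual distances at least $2r$. Then $U_r$ is the usual nuclear repulsion. If $\alpha<\alpha_c(z)$, the total energy is at least $-CM$, whatever the positions and the number of electrons.

The next statement shows that $\alpha_c(z,N)$ cannot be replaced by a larger number. It extends~\cite[Theorem 1]{GL} to all nuclear distributions.

\begin{corollary}[The largest point charge decides stability]\label{cor:measure}
Let $\mu$ be a finite positive measure, $z:=\max_x\mu(\{x\})$ and $N\in(0,\infty]$. Then $I(\alpha,N)>-\infty$ if $\alpha<\alpha_c(z,N)$, and $I(\alpha,N)=-\infty$ if $\alpha>\alpha_c(z,N)$. Here $\alpha_c(0,N):=\infty$.
\end{corollary}

We now describe the threshold itself.

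\begin{theorem}[The critical constant]\label{th:beta}
Let $z>0$ and $N\in(0,\infty]$.
\begin{enumerate}[(i)]
\item The infimum~\eqref{eq:beta} is attained, and all minimisers have finite trace. There is $N_c(z)\in(0,\infty)$ such that $\alpha_c(z,N)=\alpha_c(z)$ if and only if $N\ge N_c(z)$.
\item If $z<1$, then $\beta(z,N)<\beta(z,z)$ for all $N>z$. In particular $N_c(z)>z$.
\item With universal constants $c,C>0$,
\[
c\,z\min(1,z,N)\le-\beta(z,N)\le C\,z\min(1,z,N).
\]
\item We have $0\le\Lambda+\beta(z,N)/z\le C\min(z,N)^{-1/3}$. Hence $z\,\alpha_c(z,N)^2$ tends to $(8\pi\Lambda)^{-1}$ as $z,N\to\infty$.
\end{enumerate}
\end{theorem}

The bound in~\cite[Proposition 5]{GL} is $-\beta\le Czˆ{}$\hspace{-0.1em}$^{7/6}$. That a small value of $z\alpha^2$ suffices for the stability of large atoms is already known~\cite{LLS,ES}, so the bound $-\beta\le Cz$ for large $z$ is not new in substance.

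\begin{remark}
The restriction on the nuclei cannot simply be dropped from Theorem~\ref{th:stab}. Let $z<1$. A minimiser for $\beta(z,\infty)$ has trace larger than $z$, so $\Phi:=z|\cdot|^{-1}-\rho*|\cdot|^{-1}$ is negative at some point $R$. Place charges $z$ at $0$ and $R/\lambda$, and dilate the minimiser as in~\eqref{eq:dil} below. The energy, nuclear repulsion included, equals $\lambda(\kappa+\beta(z,\infty)+z\Phi(R))$. It tends to $-\infty$ as $\lambda\to\infty$ if $\alpha$ is slightly below $\alpha_c(z)$.
\end{remark}

At the critical value we have the following partial result.

\begin{proposition}\label{prop:crit}
Let $\mu(\{0\})=z>0$ and $\alpha=\alpha_c(z,N)$. Let $(\gamma,\bA)$ minimise~\eqref{eq:beta}, let $P$ be the orthogonal projection on $\Ker\cD_\bA$, and let $\Phi:=z|\cdot|^{-1}-\rho*|\cdot|^{-1}$.
\begin{enumerate}[(i)]
\item We have $I(\alpha,N)\le-\Tr(\gamma)\int_{y\ne0}|y|^{-1}\rd\mu(y)$.
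\item If $\|\psi\|_2=1$, $\gamma\psi=n\psi$ and $P\Phi\psi=\nu\psi$ with $n,\nu>0$, then
\[
I(\alpha,N)\le-\frac n2\Big(\nu\,\big\||x|\psi\big\|_2-z\Big)_+^2 .
\]
\end{enumerate}
\end{proposition}

By (i), the stability statement of Corollary~\ref{cor:measure} is false at $\alpha=\alpha_c(z,N)$ for some measures. By (ii), a critical atom can be stable only if all such orbitals satisfy $|x|\psi\in L^2$. The basic example of~\cite{LY} decays like $|x|^{-2}$ and does not have this property. We do not know the decay of the minimisers.

\subsection{The model for periodic systems}

Let $\Lat$ be a lattice, $\Lat^*$ its reciprocal lattice, and $\Gamma$ a fundamental parallelepiped centred at $0$. The \emph{crystal} consists of charges $z_1,\dots,z_M>0$ at distinct points $R_1,\dots,R_M\in\Gamma$, repeated periodically. We set $z=\max_jz_j$ and $Z=\sum_jz_j$. For an integer $L\ge1$, let $\Gamma_L:=L\Gamma$ and
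\[
G_L(x):=\frac{4\pi}{|\Gamma_L|}\sum_{k\in L^{-1}\Lat^*\setminus\{0\}}\frac{\re^{\ri k\cdot x}}{|k|^2},\qquad
D_L(f,g):=\iint_{\Gamma_L\times\Gamma_L}G_L(x-y)f(x)g(y)\rd x\rd y.
\]
The nuclear potential is $V_\per:=-\sum_jz_jG_1(\cdot-R_j)$. The nuclear repulsion per cell is
\[
U_\per:=\frac12\sum_{i\ne j}z_iz_jG_1(R_i-R_j)+\frac12\sum_jz_j^2\lim_{x\to0}\big(G_1(x)-|x|^{-1}\big).
\]

A state is \emph{$L$-periodic} if $\bA(x)=Sx+\bA_\per(x)$, with $S$ a real matrix and $\bA_\per$ an $L\Lat$-periodic field, and if $\gamma$ commutes with the magnetic translations
\[
u\mapsto\re^{-\ri(SR)\cdot x}u(x-R),\qquad R\in L\Lat .
\]
Then $\rho$, $\tau$ and $\bB$ are $L\Lat$-periodic. Every periodic divergence-free $\bB\in L^2_\loc$ arises in this way. Magnetic translations compose up to constant phases, so no rationality condition on the flux is needed. The state is \emph{neutral} if $\int_{\Gamma_L}\rho=L^3Z$. We define
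\[
\boxed{I_L^*(\alpha):=U_\per+\frac1{L^3}\inf\Big\{\int_{\Gamma_L}\Big(\frac\tau2+V_\per\rho+\kappa\bB^2\Big)+\frac12D_L(\rho,\rho)\Big\},}
\]
where the infimum is over neutral $L$-periodic states. We denote by $I_L(\alpha)\ge I_L^*(\alpha)$ the same quantity under the zero-flux constraint $S=0$. Up to a choice of gauge, $I_1-U_\per$ is the periodic problem of~\cite{GL}.

Finally, let $\Omega\ne\emptyset$ be a bounded open set with $|\partial\Omega|=0$. The \emph{cluster} of size $L$ is the molecule formed by the nuclei of the crystal that lie in $L\Omega$. We let $I_L^\Omega(\alpha)$ be the infimum of $\cE_\alpha$ over its neutral finite states, plus the nuclear repulsion.

\subsection{Main results for periodic systems}

\begin{theorem}[Supercells and the infinite crystal]\label{th:per}
\leavevmode
\begin{enumerate}[(i)]
\item Both $I_L(\alpha)$ and $I_L^*(\alpha)$ are finite if $\alpha<\alpha_c(z,L^3Z)$, and both equal $-\infty$ if $\alpha>\alpha_c(z,L^3Z)$.
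\item For every $\alpha>0$,
\[
\lim_{L\to\infty}I_L(\alpha)=\lim_{L\to\infty}I_L^*(\alpha)=\inf_{L}I_L^*(\alpha)=:I_\infty(\alpha)\in[-\infty,\infty).
\]
\item If $\alpha<\alpha_c(z)$, then $I_\infty(\alpha)$ is finite and, for every $\Omega$ as above,
\[
\lim_{L\to\infty}\frac{|\Gamma|}{|L\Omega|}\,I_L^\Omega(\alpha)=I_\infty(\alpha).
\]
If $\alpha>\alpha_c(z)$, then $I_L(\alpha)=-\infty$ as soon as $L^3Z\ge N_c(z)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Consider one nucleus of charge $z<1$ per cell. By Theorem~\ref{th:beta}(ii), there are values of $\alpha$ with $\alpha_c(z,8z)<\alpha<\alpha_c(z,z)$. For these, $I_1(\alpha)$ is finite and $I_2(\alpha)=-\infty$. The symmetry breaking envisaged at the end of~\cite[Section 2]{GL} therefore does occur.
\end{remark}

\section{Proof of Theorem~\ref{th:stab}: uniform stability}\label{sec:stab}

We first prove a bound for one atom which allows an unbounded number of electrons. We turn it into an inequality on a single ball, which we integrate against $\mu$. We will use that $\Lambda<\infty$, which makes $\beta(\cdot,N)$ Lipschitz continuous. This fact and Theorem~\ref{th:beta} are proved in Section~\ref{sec:beta}, which relies only on Step 1 below.

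\subsection*{Step 1. Preliminary estimates}

The dilation
\begin{equation}\label{eq:dil}
\gamma_\lambda(x,y)=\lambda^3\gamma(\lambda x,\lambda y),\qquad\bA_\lambda(x)=\lambda\bA(\lambda x)
\end{equation}
multiplies $T$ by $\lambda^2$, and multiplies $\cC$, $D(\rho,\rho)$ and $\|\bB\|_2^2$ by $\lambda$. A zero-mode with $\bB=0$ has $\bA=0$, hence $\gamma=0$. So every zero-mode with $\Tr\gamma\le N$ satisfies
\begin{equation}\label{eq:scal}
\cF_z(\gamma)\ge\beta(z,N)\|\bB\|_2^2 .
\end{equation}

For $\bA\in\Hd$ we have $\|\bA\|_6\le C\|\bB\|_2$, hence $\|\bA v\|_2\le C\|\bB\|_2\|v\|_2^{1/2}\|\nabla v\|_2^{1/2}$. Thus $\cD_\bA$ is self-adjoint on $H^1$, and $\|\nabla v\|_2\le2\|\cD_\bA v\|_2+C\|\bB\|_2^2\|v\|_2$. With a cut-off, this gives
\begin{equation}\label{eq:ell}
\|u\|_{H^1(\cB_R)}\le C\big(\|\cD_\bA u\|_{L^2(\cB_{2R})}+\|u\|_{L^2(\cB_{2R})}\big),
\end{equation}
where $C$ depends only on $R$ and on an upper bound for $\|\bB\|_2$. In particular, a zero-mode with $\cC(\gamma)<\infty$ is a state.

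For a smooth $0\le\chi\le1$, we have $\cD_\bA(\chi u)=\chi\cD_\bA u-\ri(\sigma\cdot\nabla\chi)u$. The kinetic energy density of $\chi\gamma\chi$ is therefore at most
\begin{equation}\label{eq:cut}
(1+\delta)\chi^2\tau+(1+\delta^{-1})|\nabla\chi|^2\rho,\qquad\delta>0.
\end{equation}

We use two known results. First, if $\cB$ is a ball of radius $r$ and $\bA\in H^1(\cB)$, there is $f\in H^2(\cB)$ with
\begin{equation}\label{eq:gauge}
\|\bA-\nabla f\|_{H^1(\cB)}\le C_r\|\bB\|_{L^2(\cB)} .
\end{equation}
One chooses $f$ so that $\bA-\nabla f$ is divergence-free and tangent to $\partial\cB$, see~\cite[Chapter~I, \S3]{GR}. Second, the Lieb-Thirring inequality of~\cite[Theorem 2]{LLS}, applied to the potential $v/t$, states that for all finite states, all $v\ge0$ and all $t>0$,
\begin{equation}\label{eq:LLS}
\int v\rho\le tT+Ct^{-3/2}\int v^{5/2}+C\|\bB\|_2^{3/2}\|v\|_4 .
\end{equation}

The next lemma replaces the compactness lemma of~\cite{GL}, which requires bounded traces.

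\begin{lemma}[Compactness]\label{lem:comp}
Let $N\in(0,\infty]$, and let $(\gamma_n,\bA_n)$ be states with $\bA_n\in\Hd$ and $\Tr\gamma_n\le N$. Assume that $T_n\to0$, that $\|\bB_n\|_2$ and $\cC(\gamma_n)$ are bounded, and that
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{n\to\infty}\int_{|x|>R}\frac{\rho_n}{|x|}=0 .
\end{equation}
Then there is a zero-mode $(\gamma,\bA)$ with $\Tr\gamma\le N$ such that, along a subsequence,
\[
\cC(\gamma)=\lim\cC(\gamma_n),\quad D(\rho,\rho)\le\liminf D(\rho_n,\rho_n),\quad\|\bB\|_2\le\liminf\|\bB_n\|_2 .
\]
\end{lemma}

\begin{proof}
We extract so that $\gamma_n\to\gamma\in\cP$ in the weak operator topology, $\bA_n\to\bA\in\Hd$ in $L^2_\loc$, and $\bB_n\rightharpoonup\bB$ in $L^2$. Fatou's lemma gives $\Tr\gamma\le N$. For $\varphi\in C_c^\infty$ we have $\|\gamma_n\cD_{\bA_n}\varphi\|_2\le T_n^{1/2}\|\varphi\|_2\to0$, while $\cD_{\bA_n}\varphi\to\cD_\bA\varphi$ in $L^2$. Hence $\gamma\cD_\bA\varphi=0$, and $(\gamma,\bA)$ is a zero-mode.

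The densities are bounded in $L^1_\loc$. By~\eqref{eq:ell}, for real $\chi\in C_c^\infty$ the operators $(1-\Delta)^{1/2}\chi\gamma_n\chi(1-\Delta)^{1/2}$ are bounded in trace norm. They therefore converge weakly-$*$ to the same expression with $\gamma$. We test them against $(1-\Delta)^{-1/2}v(1-\Delta)^{-1/2}$, which is compact for $v\in L^2$, and find that $\rho_n\rightharpoonup\rho$ in $L^2_\loc$. Since $|x|^{-1}\in L^2_\loc$, the claim on $\cC$ follows from~\eqref{eq:tight}. The claim on $D$ follows from weak lower semi-continuity on each $L^2(\cB_R)$ and monotone convergence.
\end{proof}

\subsection*{Step 2. One atom}

\begin{lemma}\label{lem:atom}
If $\alpha<\alpha_c(z,N)$, there is $C$ such that
\[
\frac12T+\cF_z(\gamma)+\kappa\|\bB\|_2^2\ge-C
\]
for all finite states with $\Tr\gamma\le N$ and $\supp\rho\subset\cB_1$.
\end{lemma}

\begin{proof}
We use the blow-up argument of~\cite{FLL,GL}. If the left-hand side tends to $-\infty$ along a sequence of states, then their values $\lambda_n$ of $\cC$ tend to infinity. Dilating by $\lambda_n^{-1}$, we obtain states with $\cC(\gamma_n)=1$, $\supp\rho_n\subset\cB_{\lambda_n}$ and
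\[
\frac{\lambda_n}2T_n+\frac12D(\rho_n,\rho_n)+\kappa\|\bB_n\|_2^2\le z .
\]
We apply~\eqref{eq:LLS} with $t=\lambda_n^{1/2}$ and $v=|x|^{-1}\mathbf 1(R<|x|<\lambda_n)$. This gives
\[
\int_{|x|>R}\frac{\rho_n}{|x|}\le C\big(\lambda_n^{-1/2}+\lambda_n^{-1/4}+R^{-1/4}\big),
\]
whatever the number of electrons. Lemma~\ref{lem:comp} provides a zero-mode with $\Tr\gamma\le N$, $\cC(\gamma)=1$ and $\cF_z(\gamma)+\kappa\|\bB\|_2^2\le0$. As $\kappa+\beta(z,N)>0$, \eqref{eq:scal} forces $\bB=0$. Then $\gamma=0$, which contradicts $\cC(\gamma)=1$.
\end{proof}

\subsection*{Step 3. A local inequality}

Let $Y(x):=\re^{-|x|}/|x|$. For a ball $\cB$, set
\[
H(\cB):=\int_\cB\Big(\frac\tau2+\kappa\bB^2\Big)+\frac12\iint_{\cB\times\cB}Y(x-y)\rho(x)\rho(y)\rd x\rd y .
\]

\begin{lemma}\label{lem:local}
Let $\alpha<\alpha_c(z,N)$ and $r>0$. There are $\eps\in(0,\frac12)$ and $C$ such that, for every ball $\cB=\cB(R,r)$ and every state with $\int_\cB\rho\le N$,
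\[
z\int_\cB\frac{\rho(x)}{|x-R|}\rd x\le(1-2\eps)H(\cB)+C .
\]
\end{lemma}

\begin{proof}
We may take $R=0$. Choose $z'>z$ with $\alpha<\alpha_c(z',N)$, and let $\delta\in(0,1)$. A logarithmic cut-off gives $\eta\in C_c^\infty(\cB,[0,1])$, equal to $1$ near $0$, with $\|\nabla\eta\|_3\le\delta$. Take $\chi\in C_c^\infty(\cB_\delta,[0,1])$, equal to $1$ near $0$, such that $\eta=1$ near $\supp\chi$. With $f$ from~\eqref{eq:gauge}, set
\[
\gamma':=\chi\re^{\ri f}\gamma\re^{-\ri f}\chi,\qquad\bA':=\eta(\bA-\nabla f),\qquad n:=\int_\cB\rho .
\]
We have $\bB'=\eta\bB+\nabla\eta\wedge(\bA-\nabla f)$. By the H\"older and Sobolev inequalities,
\[
\|\bB'\|_2\le(1+C\delta)\|\bB\|_{L^2(\cB)} .
\]
Moreover,
\[
T'\le(1+\delta)\int_\cB\tau+C_\delta n,\qquad\cC(\gamma')\ge\int_\cB\frac\rho{|x|}-C_\delta n,
\]
and $|x-y|^{-1}\le\re^{2\delta}Y(x-y)$ for $x,y\in\supp\chi$. Lemma~\ref{lem:atom} with charge $z'$ now yields
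\[
z'\int_\cB\frac\rho{|x|}\le(1+C\delta)H(\cB)+C_\delta(n+1),
\]
with $C$ independent of $\delta$. Since $H(\cB)\ge\re^{-2r}n^2/(4r)$, we have $C_\delta n\le\delta H(\cB)+C_\delta'$. It remains to multiply by $z/z'<1$ and to take $\delta$ small.
\end{proof}

\subsection*{Step 4. Integration over the nuclei}

We treat together $X=\R^3$, with finite states, and the torus $X=\R^3/L\Lat$, with $L$-periodic states and a periodic measure $\mu$. We set $D_X:=D$ in the first case, and in the second
\[
D_X(f,f):=D_L(f,f)+\frac{4\pi}{|\Gamma_L|}\Big(\int_Xf\Big)^2 .
\]
Fix a radial $g\ge0$ with $\sqrt g\in C_c^\infty(\cB_{r/2})$ and $\int g=1$. By Newton's theorem, $w:=|\cdot|^{-1}-g*|\cdot|^{-1}$ satisfies $0\le w\le|x|^{-1}\mathbf 1(|x|<r/2)$. We put
\[
m:=g*\mu,\qquad W:=w*\mu,\qquad q:=\rho-m,
\]
and
\[
\cK:=\int_X\Big(\frac\tau2+\kappa\bB^2\Big)+\frac12D_X(q,q),\qquad\cG:=\cK-\int_XW\rho .
\]

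\begin{lemma}\label{lem:coer}
Let $\alpha<\alpha_c(z,N)$ and assume~\eqref{eq:hyp}. With $\eps,C>0$ depending only on $z,r,N,\alpha$,
\[
\int_XW\rho\le(1-\eps)\cK+C\mu(X),\qquad\text{hence}\qquad\cG\ge\eps\cK-C\mu(X).
\]
\end{lemma}

\begin{proof}
Let $Y_X(f):=\int_Xf\,(Y*f)$. We integrate Lemma~\ref{lem:local} over $R\in X$ against $\mu/z$. The centres $R$ whose ball contains a given point have $\mu$-measure at most $z$, so
\[
\int_XW\rho\le(1-2\eps)\Big[\int_X\Big(\frac\tau2+\kappa\bB^2\Big)+\frac12Y_X(\rho)\Big]+C\mu(X).
\]
The Fourier multiplier of $Y$ is $4\pi/(1+|k|^2)$, hence $0\le Y_X(f)\le D_X(f,f)$. Consequently
\[
(1-2\eps)Y_X(\rho)\le(1-\eps)D_X(q,q)+C_\eps Y_X(m).
\]
Finally, $Y_X(m)\le4\pi\|m\|_\infty\mu(X)$ and $\|m\|_\infty\le z\|g\|_\infty$.
\end{proof}

For $X=\R^3$, we have $\cE_\alpha=\cG-\frac12D(m,m)$. The function $g*g*|\cdot|^{-1}$ is bounded and equals $|x|^{-1}$ for $|x|\ge r$. Thus $\frac12D(m,m)\le U_r(\mu)+C\mu(\R^3)$, and Theorem~\ref{th:stab} follows. \qed

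\subsection*{Proof of Corollary~\ref{cor:measure}}

If $\alpha<\alpha_c(z,N)$, pick $z'>z$ with $\alpha<\alpha_c(z',N)$. As $\mu$ is finite, $\sup_x\mu(\cB(x,r))\to z$ when $r\to0$. So Theorem~\ref{th:stab} applies with $z'$ and a small $r$, and $U_r(\mu)<\infty$.

If $\alpha>\alpha_c(z,N)$, translate so that $\mu\ge z\delta_0$, and dilate a minimiser of~\eqref{eq:beta}. It is a finite state, and its energy is at most $\lambda(\kappa+\beta(z,N))$, which tends to $-\infty$. \qed

\section{Proof of Theorem~\ref{th:per}: periodic systems}\label{sec:per}

We fix $r$ so that the nuclei of the crystal are at mutual distances at least $2r$. In this section, $\mu$ always describes a subset of these nuclei. Constants may depend on $\alpha$, on the crystal and on $\Omega$.

\subsection*{Step 1. Reformulation and proof of (i)}

For the whole crystal, let $\overline W$ be the mean of $W$, and let $e_0:=\frac12D(g,g)\sum_{j=1}^Mz_j^2$. Comparing Laplacians and means, we find
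\[
V_\per=-\int_{\Gamma_L}G_L(\cdot-y)m(y)\rd y-W+\overline W .
\]
In the same way, $G_1-g*g*G_1$ is the periodisation of $w+g*w$, minus its mean $2|\Gamma|^{-1}\int w$. It follows that $\frac12D_L(m,m)=L^3(U_\per+e_0+Z\overline W)$.

Let $E_L$, $E_L^*$ and $E_L^\Omega$ be the infima of $\cG$ over the neutral states of our three problems. The two identities above, and Newton's theorem for the cluster, give
\begin{equation}\label{eq:reform}
I_L=\frac{E_L}{L^3}-e_0,\qquad I_L^*=\frac{E_L^*}{L^3}-e_0,\qquad I_L^\Omega=E_L^\Omega-\frac{|L\Omega|}{|\Gamma|}e_0+o(L^3).
\end{equation}
We set $E_\infty:=\inf_LL^{-3}E_L^*$.

Balls of radius $r$ embed in the torus, so neutral $L$-periodic states satisfy~\eqref{eq:hyp} with $N=L^3Z$. By Lemma~\ref{lem:coer}, $I_L^*>-\infty$ if $\alpha<\alpha_c(z,L^3Z)$. The equality $I_L=-\infty$ for $\alpha>\alpha_c(z,L^3Z)$ is~\cite[Theorem 6]{GL} for the lattice $L\Lat$. This proves (i), and with Theorem~\ref{th:beta}(i) the last assertion of (iii). Lemma~\ref{lem:coer} with $N=\infty$ shows that $E_\infty$ is finite when $\alpha<\alpha_c(z)$.

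\subsection*{Step 2. Gluing and neutralising states}

\noindent\underline{A reference state.}
Choose a compactly supported $\varphi\ge0$ with $2(2\pi)^{-3}\int\varphi=1$ and $z\|g\|_\infty\|\varphi\|_\infty\le\frac12$. Let $\bA\in H^1_\loc$. For each nucleus $(z_j,R_j)$ of $\mu$, let $f_j$ be the gauge~\eqref{eq:gauge} on $\cB^j:=\cB(R_j,r)$, and let $h_j:=\sqrt g(\cdot-R_j)$. We set
\[
\gamma_0:=\sum_jz_j\,\re^{-\ri f_j}h_j\,\varphi(\bp)\,h_j\re^{\ri f_j}.
\]
The balls $\cB^j$ are disjoint. So $0\le\gamma_0\le\frac12$, the density of $\gamma_0$ is $m$, and its kinetic energy density $\tau_0$ is supported in these balls, with
\begin{equation}\label{eq:ref}
\int_{\cB^j}\tau_0\le C\int_{\cB^j}(1+\bB^2).
\end{equation}
In the periodic case, we construct the terms of one supercell and obtain the others by magnetic translations.

\medskip\noindent\underline{Gluing.}
Let $\vartheta$ be smooth with values in $[0,\pi/2]$, and let $\chi=\sin\vartheta$ and $\widetilde\chi=\cos\vartheta$. Then $\gamma':=\chi\gamma\chi+\widetilde\chi\gamma_0\widetilde\chi$ belongs to $\cP$. By~\eqref{eq:cut}, for $\delta\in(0,1)$,
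\begin{equation}\label{eq:glue}
\begin{gathered}
q'=\chi^2q,\qquad\rho'\ge\chi^2\rho,\\
\tau'\le(1+\delta)\chi^2\tau+2\widetilde\chi^2\tau_0+2\delta^{-1}|\nabla\vartheta|^2(\rho+m).
\end{gathered}
\end{equation}
These relations involve the state $\gamma$ only on $\supp\vartheta$.

\medskip\noindent\underline{Neutralising.}
Let a state have charge $Q:=\int_Xq$, with $\mu(X)>0$. Take $\gamma_1=0$ if $Q>0$ and $\gamma_1=2\gamma_0$ otherwise, and let $t:=|Q|/(|Q|+\mu(X))$. Then $(1-t)\gamma+t\gamma_1$ is neutral. As $\cG$ is convex in $\gamma$, its value at this state is at most
\begin{equation}\label{eq:neut}
(1-t)\,\cG(\gamma,\bA)+Ct\Big(\mu(X)+\int_X\bB^2+D_X(m,m)\Big).
\end{equation}
Here $D_X(m,m)=CL^3$ for the crystal on the torus, and $D_X(m,m)=O(L^5)$ for the cluster.

\subsection*{Step 3. Upper bound}

We prove that, for every $\alpha>0$,
\begin{equation}\label{eq:upper}
\limsup_{L\to\infty}\frac{E_L}{L^3}\le E_\infty,\qquad\limsup_{L\to\infty}\frac{E_L^\Omega}{L^3}\le\frac{|\Omega|}{|\Gamma|}E_\infty .
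\end{equation}
Since $E_L\ge E_L^*\ge L^3E_\infty$, the first inequality implies (ii). One construction gives both. For $E_L$, we take for $\Omega$ the interior of $\Gamma$, and we extend the trial state $L\Lat$-periodically.

Fix an integer $\ell$ and a neutral $\ell$-periodic state $(\gamma,\bA)$. The constants of this step may depend on it. After a gauge transformation, which leaves $\rho$, $\tau$ and $\bB$ unchanged, we have
\[
\bA(x)=b\,x_1e_2+\bA_\per(x),\qquad x_1:=x\cdot e_1,
\]
for some $b\ge0$ and some orthonormal vectors $e_1,e_2$.

\medskip\noindent\underline{Removing the flux.}
We alternate layers of the state and of its time reversal, like the laminates of micromagnetics~\cite{JK}. Let $\delta\in(0,1)$. Take $\zeta\in C_c^\infty(\Omega,[0,1])$, equal to $1$ on an open set $\Omega'$ with $|\Omega\setminus\Omega'|\le\delta$. Take a smooth $1$-periodic function $s$ with $|s'|\le1$, such that $s'=1$ and $s'=-1$ on two open intervals of total length $1-\delta$ in each period. Set
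\[
\ba(x):=b\,\zeta(x)\,n^{-1}s(nx_1)\,e_2,\qquad\varsigma(x):=\zeta(x)s'(nx_1),
\]
where $n\ge1$ is fixed so large that $|\curl\ba|\le b+1$. The slabs corresponding to the above intervals cut out of $\Omega'$ finitely many disjoint open sets $\Omega_1,\Omega_2,\dots$, which cover $\Omega$ up to measure $C\delta$. The potential
\[
\bA'(x):=L\,\ba(x/L)+\varsigma(x/L)\bA_\per(x)
\]
has compact support in $L\Omega$. On each $L\Omega_i$, it equals $\pm\bA$ plus a constant vector. A linear gauge transformation, preceded by time reversal if the sign is negative, turns $\gamma$ into an operator $\gamma^{(i)}$ such that $(\gamma^{(i)},\bA')$ has the densities $\rho$ and $\tau$ on $L\Omega_i$.

Choose $\vartheta\in C_c^\infty(\bigcup_i\Omega_i,[0,\pi/2])$, equal to $\pi/2$ near a compact set $\Omega_0$ with $|\Omega\setminus\Omega_0|\le C\delta$. Let $\chi,\widetilde\chi$ be the sine and cosine of $\vartheta(\cdot/L)$, and let $\chi_i:=\chi\mathbf 1_{L\Omega_i}$. With $\gamma_0$ the reference state for $\bA'$, we set
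\[
\gamma':=\sum_i\chi_i\gamma^{(i)}\chi_i+\widetilde\chi\gamma_0\widetilde\chi .
\]
For large $L$, the functions $m$ and $W$ of the cluster agree with those of the crystal on $\supp\chi$. So~\eqref{eq:glue} holds with the periodic functions $\rho$, $\tau$ and $q$.

\medskip\noindent\underline{Local terms.}
We have $|\bB'|=|\bB|$ on $L\Omega_0$, and on $L\Omega$
\[
|\bB'|\le b+1+|\curl\bA_\per|+C_\delta L^{-1}|\bA_\per| .
\]
If $F$ is periodic and locally integrable, $F(L\,\cdot)$ converges weakly in $L^1_\loc$ to its mean. Hence $\int_{X\setminus L\Omega_0}|\bB'|^2\le C\delta L^3+o(L^3)$. For large $L$, the balls $\cB^j$ that meet $\supp\widetilde\chi$ avoid $L\Omega_0$, and their total volume is at most $C\delta L^3+o(L^3)$. By~\eqref{eq:ref}, $\int_X\widetilde\chi^2\tau_0$ obeys the same bound. With~\eqref{eq:glue}, we obtain
\[
\int_X\Big(\frac{\tau'}2-W\rho'+\kappa|\bB'|^2\Big)\le\frac{|L\Omega|}{|\Gamma_\ell|}\int_{\Gamma_\ell}\Big(\frac\tau2-W\rho+\kappa\bB^2\Big)+C\delta L^3+o(L^3).
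\]

\medskip\noindent\underline{Coulomb term.}
The function $q$ has mean zero, so $q=-\Delta\phi$ for a periodic $\phi\in H^2_\loc$, and $D_\ell(q,q)=4\pi\int_{\Gamma_\ell}|\nabla\phi|^2$. With $\theta:=\chi^2$,
\[
q'=\theta q=\dive(\phi\nabla\theta-\theta\nabla\phi)-\phi\Delta\theta .
\]
We have $D_X(\dive F,\dive F)\le4\pi\|F\|_2^2$, and $D_X(f,f)\le CL^2\|f\|_2^2$ for $f$ supported in $L\Omega$. Since $\|\phi\nabla\theta\|_2^2=O(L)$ and $\|\phi\Delta\theta\|_2^2=O(L^{-1})$, it follows that
\[
D_X(q',q')\le\frac{|L\Omega|}{|\Gamma_\ell|}D_\ell(q,q)+o(L^3).
\]
Finally, the charge $\int\theta q=\int(\Delta^k\theta)(\Delta^{-k}q)$ is $O(L^{3-2k})$ for every $k\geq 1$. By~\eqref{eq:neut}, we get a neutral trial state with
\[
\cG\le\frac{|L\Omega|}{|\Gamma_\ell|}\cG(\gamma,\bA)+C\delta L^3+o(L^3).
\]
We let $L\to\infty$, then $\delta\to0$, and we minimise over $(\gamma,\bA)$ and $\ell$. This proves~\eqref{eq:upper}.

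\subsection*{Step 4. Lower bound for clusters}

Let $\alpha<\alpha_c(z)$. We first note that every $\ell$-periodic state of the crystal, with charge $Q$, satisfies
\begin{equation}\label{eq:charged}
\cG\ge\ell^3E_\infty-C|Q| .
\end{equation}
Indeed, we may assume $\cG\le\ell^3E_\infty$. Lemma~\ref{lem:coer} then gives $|\cG|+\int_X\bB^2\le C\ell^3$, and we apply~\eqref{eq:neut}, where $t\le|Q|/(Z\ell^3)$.

Let $(\gamma,\bA)$ be a neutral state of the cluster with $\bA\in\Hd$ and $\cG\le E_L^\Omega+1$. By~\eqref{eq:upper} and Lemma~\ref{lem:coer},
\begin{equation}\label{eq:apriori}
T+\|\bB\|_2^2+D(q,q)+\int W\rho+\int\rho\le CL^3 .
\end{equation}
We cut periodic states out of $(\gamma,\bA)$ and average over the position of the cut, in the spirit of the sliding method~\cite{CLY,HLS}.

\medskip\noindent\underline{Choice of a scale.}
Write $\widehat f(k)=\int f(x)\re^{-\ri k\cdot x}\rd x$ and $\omega(k):=\min(|k|,|k|^{-1})$. Fix an integer $J$. Since $\sum_j\omega(2^jk)\le4$, by~\eqref{eq:apriori} there is $\ell=2^j$ with $J\le j<2J$ such that
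\begin{equation}\label{eq:scale}
\int\omega(\ell k)\Big(|\widehat\bB(k)|^2+\frac{|\widehat q(k)|^2}{|k|^2}\Big)\rd k\le\frac{CL^3}J .
\end{equation}

\medskip\noindent\underline{Periodic states.}
Let $\delta\in(0,1)$. Take smooth functions $0\le\vartheta\le\pi/2$ and $0\le\eta\le1$, compactly supported in the interior of $\Gamma$, with $\vartheta=\pi/2$ near $(1-\delta)\overline\Gamma$ and $\eta=1$ near $\supp\vartheta$. Set $\chi=\sin\vartheta$ and $\theta=\chi^2$. For $y\in\R^3$, let $\vartheta_y:=\vartheta((\cdot-y)/\ell)$, and define $\eta_y,\chi_y,\theta_y$ likewise. We assume that $J$ is large in terms of $\delta$, and that $L\ge4^J$.

Let $\mu^y$ be the $\ell\Lat$-periodic repetition of the nuclei of the cluster that lie in the window $y+\Gamma_\ell$. On $\supp\vartheta_y$, its functions $m$ and $W$ are those of the cluster. Let $\bA^<$ be the part of $\bA$ with frequencies $|k|\le1/\ell$, with field $\bB^<$, and let
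\[
\ba_y(x):=\bA^<(y)+((x-y)\cdot\nabla)\bA^<(y).
\]
We define $\bA^y$ as $\ba_y$ plus the periodic extension of $\eta_y(\bA-\ba_y)$. It equals $\bA$ near $\supp\vartheta_y$. We define $\gamma^y$ as the sum of the magnetic translates of $\chi_y\gamma\chi_y$, plus $\widetilde\chi\gamma_0\widetilde\chi$. Here $\widetilde\chi$ is the cosine of the periodic extension of $\vartheta_y$, and $\gamma_0$ is the reference state for $\mu^y$ and $\bA^y$. The state $(\gamma^y,\bA^y)$ is $\ell$-periodic. On the window, its charge density is $q^y=\theta_yq$. We call $Q_y$ its charge and $\cG^y$ its value of $\cG$.

We now average upper bounds on the terms of $\cG^y$, using $\langle F\rangle:=|\Gamma_\ell|^{-1}\int_{\R^3}F(y)\rd y$. We write $\mathrm{Err}$ for any quantity bounded by $(C\delta+C_\delta/J)L^3$.

\medskip\noindent\underline{Magnetic energy.}
On the window,
\[
\bB^y=(1-\eta_y)\bB^<(y)+\eta_y\bB+\nabla\eta_y\wedge(\bA-\ba_y).
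\]
By Plancherel's theorem and $|\widehat\bB|=|k||\widehat\bA|$,
\begin{align*}
\Big\langle\int|\nabla\eta_y|^2|\bA-\ba_y|^2\Big\rangle
&\le\frac{C_\delta}{\ell^2}\sup_{h\in\Gamma_\ell}\int|\widehat\bA|^2\,\big|\re^{\ri k\cdot h}-(1+\ri k\cdot h)\mathbf 1(\ell|k|\le1)\big|^2\rd k\\
&\le C_\delta\int\omega(\ell k)|\widehat\bB|^2\rd k .
\end{align*}
By convexity, the sum of the first two terms of $\bB^y$ has square at most $(1-\eta_y)|\bB^<(y)|^2+\eta_y\bB^2$. Also $\|\bB^<\|_2\le\|\bB\|_2$. With~\eqref{eq:scale}, we get for every measurable $\Sigma\subset\Gamma$
\begin{equation}\label{eq:field}
\Big\langle\int_{y+\ell\Sigma}|\bB^y|^2\Big\rangle\le\frac{|\Sigma|}{|\Gamma|}\|\bB\|_2^2+\mathrm{Err}.
\end{equation}

\medskip\noindent\underline{Kinetic and potential energies.}
We use~\eqref{eq:glue}. By Fubini's theorem and~\eqref{eq:apriori},
\[
\Big\langle\int\theta_y\tau\Big\rangle\le T,\qquad
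\Big\langle\int\theta_yW\rho\Big\rangle\ge(1-3\delta)\int W\rho,
\]
and $\langle\int|\nabla\vartheta_y|^2(\rho+m)\rangle\le C_\delta\ell^{-2}L^3$. The term $\int\widetilde\chi^2\tau_0$ vanishes unless the window meets $L\Omega$, which restricts $y$ to a set of measure at most $CL^3$. By~\eqref{eq:ref}, it is at most $C\int_{y+\ell\Sigma}(1+|\bB^y|^2)$ with $\Sigma=\Gamma\setminus(1-\delta)\Gamma$. So it contributes $\mathrm{Err}$, by~\eqref{eq:field}.

\medskip\noindent\underline{Coulomb energy.}
Plancherel's theorem in $y$ gives
\[
\langle D_\ell(q^y,q^y)\rangle=\frac1{2\pi^2}\int\frac{|\widehat q(k)|^2}{|k|^2}\Theta(\ell k)\rd k,\qquad
\Theta(\xi):=\frac1{|\Gamma|^2}\sum_{p\in\Lat^*\setminus\{0\}}\frac{|\xi|^2}{|p|^2}|\widehat\theta(p-\xi)|^2 .
\]
We claim that $\Theta\le1+C_\delta\,\omega$. By Parseval's identity,
\[
\sum_{p\in\Lat^*}|\widehat\theta(p-\xi)|^2=|\Gamma|\int\theta^2\le|\Gamma|^2 .
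\]
Hence $\Theta(\xi)\le C|\xi|^2$, which suffices for $|\xi|\le1$. Let $|\xi|\ge1$, $p\ne0$ and $d:=|p-\xi|$. Then $|\xi|\le|p|+d\le C|p|(1+d)$, and so
\[
\frac{|\xi|^2}{|p|^2}\le\Big(1+\frac d{|p|}\Big)^2\le1+C\frac{(1+d)^4}{|\xi|}.
\]
The claim follows from the rapid decay of $\widehat\theta$. By~\eqref{eq:scale},
\[
\langle D_\ell(q^y,q^y)\rangle\le D(q,q)+\mathrm{Err}.
\]
Similarly, $|\widehat\theta(\xi)|\le C_\delta/|\xi|$ gives $\langle Q_y^2\rangle\le C_\delta\ell D(q,q)\le C_\delta\ell L^3$. So the remaining term $4\pi Q_y^2/|\Gamma_\ell|$ of $D_X$ contributes $\mathrm{Err}$. As $Q_y$ vanishes outside a set of measure $CL^3$, the Cauchy-Schwarz inequality also gives $\langle|Q_y|\rangle\le C_\delta L^3/\ell$.

\medskip\noindent\underline{Conclusion.}
We have bounded $\cG^y$ from above by a function of $y$ whose average is at most $\cG(\gamma,\bA)+\mathrm{Err}$. For a lower bound, there are three cases.
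\begin{itemize}
\item If the window lies in $L\Omega$, then $\mu^y$ is the whole crystal, and~\eqref{eq:charged} gives $\cG^y\ge\ell^3E_\infty-C|Q_y|$. These $y$ have measure $|L\Omega|+o(L^3)$.
\item If the window misses $L\Omega$, then $\mu^y=0$ and $\cG^y\ge0$.
\item The other $y$ have measure $o(L^3)$, because $|\partial\Omega|=0$ and $\ell\le4^J$. For them, Lemma~\ref{lem:coer} gives $\cG^y\ge-C\ell^3$.
\end{itemize}
Averaging, we find
\[
\liminf_{L\to\infty}\frac{E_L^\Omega}{L^3}\ge\frac{|\Omega|}{|\Gamma|}E_\infty-C\delta-\frac{C_\delta}J .
\]
We let $J\to\infty$ and then $\delta\to0$. Together with~\eqref{eq:reform} and~\eqref{eq:upper}, this completes the proof of (iii). \qed

\section{Proof of Theorem~\ref{th:beta}: the critical constant}\label{sec:beta}

In this section, $\bA\in\Hd$ is normalised by $\|\bB\|_2=1$, and $P$ is the orthogonal projection on $\Ker\cD_\bA$. We do not assume that this kernel has finite dimension.

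\subsection*{Step 1. The Coulomb potential on the kernel}

By~\eqref{eq:ell} and Hardy's inequality, $P|x|^{-1}P$ is bounded. We show that it is compact, and that its eigenvalues satisfy
\begin{equation}\label{eq:eig}
\nu_k\le Ck^{-4/3}.
\end{equation}
We use the magnetic Cwikel-Lieb-Rozenblum bound~\cite{Lieb,AHS}: the operator $(\bp+\bA)^2-v$ has at most $C\int v_+^{3/2}$ negative eigenvalues. As in~\cite{LLS}, we apply it with a coupling that depends on the energy.

Let $e,s>0$. Consider a subspace of $\Ker\cD_\bA$ whose non-zero elements satisfy $\int|\psi|^2/|x|>e\|\psi\|_2^2$. Since $\cD_\bA^2=(\bp+\bA)^2+\sigma\cdot\bB$, the form of $(\bp+\bA)^2-|\bB|-s(|x|^{-1}-e)$ is negative on this subspace. Its dimension is therefore at most
\[
C\int\Big(|\bB|-\frac{se}2\Big)_+^{3/2}+Cs^{3/2}\int\Big(\frac1{|x|}-\frac e2\Big)_+^{3/2}\le C(se)^{-1/2}+C(s/e)^{3/2}.
\]
For $s=e^{1/2}$ this is $Ce^{-3/4}$, which proves~\eqref{eq:eig}.

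Every zero-mode satisfies $\gamma\le P$, so $\cC(\gamma)\le\sum_k\nu_k$, with equality for $\gamma=P$. Thus $\Lambda=\sup_\bA\sum_k\nu_k<\infty$. Loss and Yau~\cite{LY} constructed a field with $P\ne0$, so $\Lambda>0$. Finally, we apply~\eqref{eq:LLS} to finite-rank projections below $P$ and let $t\to\infty$. By duality, every normalised zero-mode satisfies
\begin{equation}\label{eq:43}
\|\rho\|_{4/3}\le C .
\end{equation}

\subsection*{Step 2. Proof of (iii) and (iv)}

Let $\psi$ be a fixed normalised Loss-Yau spinor. For $0<t\le\min(1,N)$, the zero-mode $t|\psi\rangle\langle\psi|$ gives $\beta\le Ct^2-czt$. Taking for $t$ a small multiple of $\min(1,z,N)$, we get the first inequality of (iii).

If $\Tr\gamma\le N$, then $\gamma\le\min(1,N)P$. Hence $\beta\ge-\Lambda z\min(1,N)$. Next, let $\mu_0$ be the uniform probability measure on the unit sphere, so that $D(\mu_0,\mu_0)=1$. By~\eqref{eq:ell}, Hardy's inequality and Newton's theorem,
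\[
\cC(\gamma)\le C\int_{\cB_2}\rho+\int_{|x|>1}\frac\rho{|x|}\le CD(\rho,\mu_0)\le CD(\rho,\rho)^{1/2}.
\]
This gives $\beta\ge-Cz^2$, and (iii) is proved.

For (iv), only the upper bound remains, and we may assume $n:=\lfloor\min(z,N)\rfloor\ge1$. Let $\gamma$ be the projection on the first $n$ eigenvectors of $P|x|^{-1}P$, or $\gamma=P$ if there are fewer. By~\eqref{eq:eig}, $\cC(\gamma)\ge\sum_k\nu_k-Cn^{-1/3}$. By the Hardy-Littlewood-Sobolev inequality and~\eqref{eq:43},
\[
D(\rho,\rho)\le C\|\rho\|_1^{2/3}\|\rho\|_{4/3}^{4/3}\le Cn^{2/3}\le Czn^{-1/3}.
\]
Optimising over $\bA$ gives $\beta\le-z\Lambda+Czn^{-1/3}$.

\subsection*{Step 3. Proof of (i)}

\noindent\underline{Existence.}
By~\eqref{eq:43}, a minimising sequence satisfies $\int_{|x|>R}\rho_n/|x|\le CR^{-1/4}$. Lemma~\ref{lem:comp} gives a zero-mode with $\Tr\gamma\le N$, $\|\bB\|_2\le1$ and $\cF_z(\gamma)\le\beta(z,N)<0$. By~\eqref{eq:scal}, $\|\bB\|_2=1$, so it is a minimiser.

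\medskip\noindent\underline{Finite trace.}
We prove that a minimiser with $z<\Tr\gamma\le\infty$ has finite rank. Choose $R_0$ with $n_0:=\int_{\cB_{R_0}}\rho>z$. There are $c,R>0$ such that
\[
\Phi(x):=\frac z{|x|}-\rho*|\cdot|^{-1}(x)\le\frac z{|x|}-\frac{n_0}{|x|+R_0}\le-\frac c{|x|}\qquad\text{for }|x|\ge R.
\]
Let $\psi\in\Ran\gamma$. For small $t>0$, the operator $\gamma-t|\psi\rangle\langle\psi|$ is non-negative, hence admissible in~\eqref{eq:beta}. In particular $|\psi|^2\le C\rho$, so all terms in
\[
\cF_z\big(\gamma-t|\psi\rangle\langle\psi|\big)=\cF_z(\gamma)+t\int\Phi|\psi|^2+\frac{t^2}2D(|\psi|^2,|\psi|^2)
\]
are finite. Minimality gives $\int\Phi|\psi|^2\ge0$, and therefore
\[
c\int_{|x|>R}\frac{|\psi|^2}{|x|}\le z\|\psi\|_*^2,\qquad\text{where}\quad\|\psi\|_*^2:=\int_{\cB_R}\frac{|\psi|^2}{|x|}.
\]
So $\|\cdot\|_*$ is a norm on $\Ran\gamma$, and~\eqref{eq:ell} yields
\[
\|\psi\|_{H^1(\cB_R)}\le C\|\psi\|_{L^2(\cB_{2R})}\le C'\|\psi\|_* .
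\]
The embedding of $H^1(\cB_R)$ in $L^2(\cB_R,|x|^{-1}\rd x)$ is compact. The unit ball of $(\Ran\gamma,\|\cdot\|_*)$ is thus totally bounded, and $\Ran\gamma$ has finite dimension by Riesz's theorem.

\medskip\noindent\underline{Definition of $N_c$.}
Applying this with $N=\infty$, we see that $\beta(z,N)=\beta(z,\infty)$ for all large $N$. For $0<t\le1$ we have $\cF_z(t\gamma)\le t\cF_z(\gamma)$, hence
\[
\beta(z,N)\le\beta(z,tN)\le t\beta(z,N).
\]
So $\beta(z,\cdot)$ is continuous and non-increasing, and it tends to $0$ as $N\to0$ by (iii). The set where it equals $\beta(z,\infty)$ is therefore an interval $[N_c(z),\infty]$ with $0<N_c(z)<\infty$.

\subsection*{Step 4. Proof of (ii)}

Let $z<1$, let $(\gamma,\bA)$ be a minimiser for $\beta(z,z)$, and let $\phi:=\rho*|\cdot|^{-1}$. Translations preserve zero-modes, $\|\bB\|_2$ and $D(\rho,\rho)$. By minimality, $\phi(y)\le\phi(0)=\cC(\gamma)$ for all $y$. Since $\phi\in H^2_\loc$, the function $4\pi\rho=-\Delta\phi$ vanishes almost everywhere on the level set $\{\phi=\phi(0)\}$. As $\rho\ne0$, we obtain the strict inequality
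\[
D(\rho,\rho)=\int\phi\rho<\phi(0)\Tr\gamma\le z\,\cC(\gamma).
\]
It says that $t\mapsto\cF_z(t\gamma)$ has a negative derivative at $t=1$. Now $\gamma\le\Tr\gamma\le z<1$. So, if $N>z$, the operator $t\gamma$ is admissible for $\beta(z,N)$ when $t>1$ is close to $1$. Hence $\beta(z,N)<\beta(z,z)$. \qed

\section{Proof of Proposition~\ref{prop:crit}: the critical case}\label{sec:crit}

Here $\kappa=-\beta(z,N)$. The dilated minimiser therefore has energy $-D(\rho_\lambda,\mu-z\delta_0)$. For $y\ne0$, we have $\liminf_{\lambda\to\infty}\rho_\lambda*|\cdot|^{-1}(y)\ge\Tr(\gamma)/|y|$, and (i) follows from Fatou's lemma.

For (ii), we may assume $\mu=z\delta_0$, since additional nuclear charge lowers $\cE_\alpha$. We move a little mass from the tail of $\psi$ to its centre. For $R,t>0$, set
\[
f(x):=\min(|x|,R)^2,\quad s^2:=\int f|\psi|^2,\quad\xi:=(1-P)(f\psi),\quad\psi_t:=\frac{\psi-t\xi}{\|\psi-t\xi\|_2}.
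\]
Both $\psi$ and $\xi$ are orthogonal to the range of $\gamma-n|\psi\rangle\langle\psi|$. Hence
\[
\gamma_t:=\gamma-n|\psi\rangle\langle\psi|+n|\psi_t\rangle\langle\psi_t|
\]
lies in $\cP$ and has the same trace as $\gamma$. We have $\cD_\bA\xi=-\ri(\sigma\cdot\nabla f)\psi$ and $|\nabla f|^2\le4f$, so $T(\gamma_t,\bA)\le4nt^2s^2$. From $P\Phi\psi=\nu\psi$ and $f\Phi\le z\sqrt f$, we get
\[
\cF_z(\gamma_t)-\beta(z,N)=2nt\int f(\Phi-\nu)|\psi|^2+O(t^2)\le-2nts(\nu s-z)+O(t^2).
\]
We dilate $(\gamma_t,\bA)$ by $\lambda=u/(ts)$, with $u>0$, and let $t\to0$. This gives
\[
I(\alpha,N)\le2nu^2-2nu(\nu s-z).
\]
The infimum over $u$ is $-\frac n2(\nu s-z)_+^2$. Since $s\to\||x|\psi\|_2$ as $R\to\infty$, the proof is complete. \qed

\end{document}
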